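\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand\Fq{\mathbf F_q}
\newcommand\Fqq{\mathbf F_{q^2}}
\newcommand\C{\mathbf C}
\newcommand\CE{\mathcal E}
\newcommand\CH{\mathcal H}
\newcommand\CL{\mathcal L}
\newcommand\CM{\mathcal M}
\newcommand\CX{\mathcal X}
\newcommand\tG{\widetilde G}
\newcommand\tZ{\widetilde Z}
\newcommand\ts{\tilde s}
\newcommand\Om{\Omega}
\newcommand\w{\omega}
\newcommand\la{\lambda}
\newcommand\iv{^{-1}}
\newcommand\ad{_{\mathrm{ad}}}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Ind{Ind}
\newcommand\para[1]{\par\medskip\textbf{#1}\ }
\newenvironment{stm}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}

\begin{document}
\title[Subfield symmetric spaces]{Subfield symmetric spaces for finite reductive groups with disconnected center}
\author{Claude}
\date{Autonomous unpublished manuscript}
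\begin{abstract}
Let $G$ be a connected reductive group over $\Fq$, and let $m_2(\rho)$ be the dimension of the space of $G(\Fq)$-invariants in an irreducible representation $\rho$ of $G(\Fqq)$. We prove, for every $G$ and every $q$, that a suitable Jordan decomposition carries $m_2(\rho)$ to the multiplicity of a unipotent character in an explicit permutation representation of a possibly disconnected centralizer.

For $SL_n$ and $SU_n$ we obtain a closed formula in every characteristic, with no undetermined sign. We also show that the formula by square roots, which was expected to hold for disconnected center, fails for $Spin_7$.
\end{abstract}
\maketitle

\addtocounter{section}{-1}
\section{Introduction}

Let $G$ be a connected reductive group over $\Fq$, and $F$ its Frobenius map. For an irreducible character $\rho$ of $G^{F^2}$, write $m_2(\rho)$ for the dimension of the space of $G^F$-fixed vectors. These numbers give the decomposition of the space of functions on the subfield symmetric space $G^{F^2}/G^F$.

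They were found by Gow [G] for $GL_n$ and $U_n$, by Kawanaka [K] for classical groups with connected center, and by Lusztig [L5] whenever the center is connected and $G$ is simple modulo it. Lusztig's formula uses square roots in the finite group attached to a family, and he expected it to extend to disconnected center. Shoji and Sorlin [SS] treated the split group $SL_n$ in large characteristic, leaving a sign undetermined. Anandavardhanan and Matringe [AM1] settled the generic characters of $SL_n$ by means of Whittaker models, and Yang [Y] extended their test vector to generic base change lifts for other groups. For arbitrary center and odd $q$, Dagan [D] recently proved that a character distinguished by an involution lies in the same family as its twisted dual.

Here we treat all $G$ and all $q$. Let $\rho$ lie in the Lusztig series of $s\in G^{*F^2}$, let $H_s$ be the stabilizer of $s$ in $G^*\ad$, and put
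\[
X_s=\{x\in G^*\ad \mid xF(x)=1,\ xF(s)x\iv=s\iv\}.
\]
Our main result (Theorem 2.2) is that a Jordan decomposition $\rho\mapsto\rho_u$ can be chosen so that
\[
m_2(\rho)=\langle \rho_u,\C[X_s]\rangle_{H_s^{F^2}}.
\]
The theorem asserts the existence of such a labelling; thus it determines $m_2$ on each orbit of the diagonal automorphisms, once a base point is suitably chosen. For $SL_n$ and $SU_n$ we identify the base point by a degenerate Whittaker vector and give $m_2(\rho)$ in closed form (Theorem 3.6). This removes from the main theorem of [SS] both the sign and the condition on the characteristic, and corrects one of its cases (Remark 3.7). It is a finite analogue of the $p$-adic result of [AM2]. The formula by square roots turns out to be false in general (Remark 6.8).

Lusztig's theorem gives the dimension of the invariants in a representation of a regular embedding of $G$, so the problem is to find how the self-twists of that representation act on the invariants. Section 3 does this in type $A$ and for generic characters, by a comparison of Bruhat decompositions in the spirit of [AM1]. Section 4 reduces the general case to quasi-isolated $s$ by a torus action argument modelled on [DL]. Section 5 handles the principal series through the Hecke modules on involutions of [LV] and [L7]. The remaining characters, of $Spin_{2n}$ and $E_6$, are reached with the twisting operator, which Kawanaka [K] brought into this subject.

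\bigskip
\begin{center}{\sc Contents}\end{center}

1. The twisting operator and geometric series.

2. Jordan decomposition and $G(\Fq)$-invariants.

3. Determination of $m_2(\rho)$ for $SL_n$ and $SU_n$.

4. Reduction to quasi-isolated elements.

5. Invariants in the principal series.

6. Determination of $m_2(\rho)$ in general.

\section{The twisting operator and geometric series}

\para{1.1.}
We identify $\bar{\mathbf Q}_l$ with $\C$. For an algebraic group $K$ over $\Fq$, put $X(K)=\{x\in K\mid xF(x)=1\}$. The group $K^{F^2}$ acts on it by $x\mapsto gxF(g)\iv$, and $X(K)\simeq K^{F^2}/K^F$ if $K$ is connected. For a character $\rho$ of $G^{F^2}$, put $\rho^\iota(g)=\rho(F(g)\iv)$.

Write $g\in G^{F^2}$ as $a\iv F^2(a)$ and send it to $aga\iv$. This defines a permutation $\tau$ of the conjugacy classes, preserving their sizes. The twisting operator $\tau^*f=f\circ\tau$ is an isometry commuting with $G\ad^{F^2}$. By [K] and [KM] (see also [SS, 1.11, 1.16]),
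\begin{equation*}\tag{1.1.1}
\tau^*\Bigl(\sum_\rho m_2(\rho)\rho\Bigr)=\sum_{\rho=\rho^\iota}\pm\rho .
\end{equation*}
The next statement is the first part of a conjecture of Digne and Michel [DM2].

\begin{stm}{Proposition 1.2}
The operator $\tau^*$ preserves the span of each geometric Lusztig series.
\end{stm}
\begin{proof}
Let $K_w^{\CL}$ be the complex of [L2, \S2] attached to a Kummer local system $\CL$ and an element $w$ of the Weyl group $W$ fixing it. We use four known facts.

(a) The characteristic functions $\chi_A$ of the $F^2$-stable character sheaves form a basis of the class functions ([L2, 25.2], [L6]).

(b) Each $\chi_A$ is an eigenvector of $\tau^*$ [S, I, \S3]. Indeed, the action of $g$ on the stalk at $g$ defines an automorphism of $A$, which is a scalar.

(c) Each $R_T^G(\la)$ is, up to sign, a characteristic function of $K_1^{\CL'}$, where $\CL'$ corresponds to $\la$ ([L4], [S, II, 5.5]).

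(d) Each character sheaf is a direct summand of an iterated extension of shifts of complexes $K_w^{\CL}$, with $\CL$ fixed [L2, \S2, \S12].

We claim that the convolution $K_w^{\CL}*K_1^{\CL'}$ vanishes unless $\CL'$ is $W$-conjugate to $\CL$. Its stalk at $g$ is the compactly supported cohomology of a rank one local system on a variety of triples $(h,B,B')$. Here $B,B'$ are Borel subgroups, $h\in B'$, and $B$, ${}^{gh\iv}B$ are in relative position $w$. For fixed $B$ and $B'$, a maximal torus of $B\cap B'$ acts freely on the set of $h$ by left translation. On each orbit the local system is the tensor product of $\CL'$ and a $W$-conjugate of $\CL\iv$. If this is non-trivial, the cohomology vanishes, which proves the claim.

By (c) and (d), $\chi_A*R_T^G(\la)=0$ for all $(T,\la)$ outside one geometric conjugacy class. So $\chi_A$ is orthogonal to every constituent of these $R_T^G(\la)$, and lies in the span of a single geometric series. Now apply (a) and (b).
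\end{proof}

Together with (1.1.1), this gives the following.

\begin{stm}{Corollary 1.3}
In each geometric series, $\sum m_2(\rho)^2$ equals the number of $\rho$ with $\rho^\iota=\rho$.
\end{stm}

\para{1.4.}
Suppose that $G$ is semisimple and that $F$ inverts its center $Z$. For $\xi\in Z$, let $d_\xi$ be conjugation by an element $b$ with $b\iv F^2(b)=\xi$. For a character $\theta$ of $Z$, the $\theta$-component of a class function on $G^{F^2}$ is its projection to the space on which $f\circ d_\xi=\theta(\xi)f$ for all $\xi$.

Put $G_\xi=\{h\in G\mid F(h)=h\xi\}$. The union $\widehat G$ of the $G_\xi$ is a subgroup of $G^{F^2}$, and $\widehat G/G^F\simeq Z$. For a character $\eta$ of $Z$, put $M^\eta=\Ind_{\widehat G}^{G^{F^2}}\eta$. Let $M^\eta_{\theta,s}$ be the projection of its $\theta$-component to the geometric series of $s$.

\begin{stm}{Lemma 1.5}
The inner product $\langle M^\eta_{\theta,s},M^{\eta'}_{\theta,s}\rangle$ does not change when $\eta$ and $\eta'$ are both multiplied by $\theta$.
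\end{stm}
\begin{proof}
For $h\in G_\xi$, choose $a$ with $a\iv F(a)=h$ and put $h'=aha\iv$. Then $h'\in G_\xi$. As in 1.1, the map $h\mapsto h'$ permutes the $G^F$-orbits on $G_\xi$ and preserves their sizes. Since $a\iv F^2(a)=h^2\xi$, the element $h'$ is $G^{F^2}$-conjugate to $d_\xi\tau^2(h)$. For $f$ equal to its $\theta$-component, we therefore have
\[
\sum_{h\in G_\xi}f(h)=\theta(\xi)\sum_{h\in G_\xi}(\tau^{*2}f)(h).
\]
With Proposition 1.2 this gives $\tau^{*2}M^{\eta\theta}_{\theta,s}=M^{\eta}_{\theta,s}$, and $\tau^*$ is an isometry.
\end{proof}

\section{Jordan decomposition and $G(\Fq)$-invariants}

\para{2.1.}
Let $s\in G^{*F^2}$ be semisimple, and $\CE(G^{F^2},s)$ its rational series. Define $H_s$ and $X_s$ as in the introduction, and put $\Om_s=H_s/H_s^0$. The subset $X_s$ of $X(G^*\ad)$ is stable under $H_s^{F^2}$. It is non-empty exactly when $s$ is $G^{*F^2}$-conjugate to an element inverted by $F$. If $F(s)=s\iv$, then $X_s=X(H_s)$.

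A \emph{Jordan decomposition} is a bijection $\rho\mapsto\rho_u$ from $\CE(G^{F^2},s)$ to the set of irreducible characters of $H_s^{F^2}$ lying over unipotent characters of $(H_s^0)^{F^2}$, with two properties. It preserves the multiplicities of Deligne--Lusztig characters up to the usual sign, and it turns the action of $G\ad^{F^2}$ into tensoring by characters of $\Om_s^{F^2}$ (see [L3]).

\begin{stm}{Theorem 2.2}
Let $G$ be any connected reductive group over $\Fq$, and let $s\in G^{*F^2}$ be semisimple. There is a Jordan decomposition such that
\[
m_2(\rho)=\langle\rho_u,\C[X_s]\rangle_{H_s^{F^2}}\qquad\text{for all }\rho\in\CE(G^{F^2},s).
\]
\end{stm}

The proof is completed in 6.7. We begin by restating the theorem in terms of a regular embedding.

\para{2.3.}
Let $\tG$ be a connected reductive group with connected center, whose derived group $G$ is simply connected. Let $\tZ^*$ be the center of $\tG^*$. Elements $z\in\tZ^{*F^2}$ and $c\in\tZ^{*F}$ define linear characters $\hat z$ of $\tG^{F^2}$ and $\hat c$ of $\tG^F$, and $\hat z$ restricts to $\hat c$ for $c=zF(z)$. Fix a semisimple $\ts\in\tG^{*F^2}$ with image $s\in G^*$, and write $H=H_s$, $\Om=\Om_s$. The equation ${}^\w\ts=\ts z_\w$ embeds $\Om$ in $\tZ^*$.

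By [L3] and [DM1], there is a Jordan decomposition $\pi\leftrightarrow u$ between $\CE(\tG^{F^2},\ts)$ and the unipotent characters of $(H^0)^{F^2}$ under which tensoring by the $\hat z_\w$ corresponds to the action of $\Om^{F^2}$. We consider only such decompositions. Moreover $\pi|_{G^{F^2}}$ is multiplicity free. So the stabilizer $\Om_u$ of $u$ in $\Om^{F^2}$ has a representation $\w\mapsto A_\w$ on the space of $\pi$ such that
\[
A_\w\pi(g)=\hat z_\w(g)\pi(g)A_\w ,
\]
and its eigenspaces are the irreducible constituents of $\pi|_{G^{F^2}}$.

On the dual side, unipotent characters of adjoint simple groups extend to their stabilizers in the automorphism group [M, Theorem 2.4]. By tensor induction, $u$ has an extension $\hat u$ to its stabilizer in $H^{F^2}$. Both $A$ and $\hat u$ are unique up to a character of $\Om_u$.

For $c\in\tZ^{*F}$, let $V_c$ be the subspace of $\pi$ on which $\tG^F$ acts by $\hat c\iv$. Put
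\[
X_c=\{x\in X_s\mid {}^xF(\ts)=\ts\iv c\iv\},\qquad V_c^*=\Hom_{(H^0)^{F^2}}(\hat u,\C[X_c]).
\]
Then $V=\bigoplus V_c$ is the space of $G^F$-invariants of $\pi$, and $X_s=\coprod X_c$. Put $V^*=\bigoplus V_c^*$. On both $V$ and $V^*$, an element $\w\in\Om_u$ multiplies the degree $c$ by $z_\w F(z_\w)$. Put
\[
\Om^+=\{\w\in\Om\mid z_\w F(z_\w)=1\},\qquad \Om_u^+=\Om_u\cap\Om^+ .
\]
We call $u$ \emph{good} if, for suitable $A$ and $\hat u$, the $\Om_u^+$-modules $V_c$ and $V_c^*$ are isomorphic for all $c$. We call $\ts$ good if all $u$ are good for some Jordan decomposition.

If $X_s\neq\emptyset$, we may conjugate $\ts$ and multiply it by a central element so that $F(\ts)=\ts\iv$. Then $\Om^+=\Om^F$. The non-empty $X_c$ are the sets $X(H)\cap H^0y$ with $y\in\Om$, $yF(y)=1$, and $c=z_y$. We then write $V_y$ and $V_y^*$. Thus $V_y^*$ is the space of linear forms on $\hat u$ invariant under the fixed points of $yF$ in $H^0$.

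\para{2.4.}
Assume that $G$ is simple. Lusztig [L5, Theorem 1.4] shows that $m_2(\pi)=0$ unless $\ts$ is conjugate to an element inverted by $F$. In that case he expresses $m_2(\pi)$ through the Weyl group of $H^0$, the action of $F$ on it, and the label of $\pi$ in [L1, 4.23]. The same expression gives $m_2(u)$, factor by factor, so $m_2(\pi)=m_2(u)$. Applying this to the twists of $\pi$, we obtain
\begin{equation*}\tag{2.4.1}
\dim V_c=\dim V_c^*\qquad\text{for all }c .
\end{equation*}
If $\Om=1$, we use his labelling here. If $\Om\ne1$, every factor of $H^0$ is classical or of type $E_6$. The Jordan decomposition is then ambiguous only for the non-real cuspidal characters of such a factor $E_6$, where both sides vanish.

We also need the following values of his formula.

\medskip\noindent(2.4.2) \ Let $K$ be simple, of classical type (including ${}^3D_4$) or of type $E_6$. A unipotent character of $K^{F^2}$ with $m_2\ne0$ lies in the principal series. In the classical case, an $F$-stable family has $g^2$ members for some $g$, with $g=1$ in type $A$. The value of $m_2$ is $g$ on its special member, and $0$ on all remaining unipotent characters. These values do not depend on the isogeny type.

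\medskip
By (2.4.1), $u$ is good as soon as $\Om_u^+$ acts by scalars on both $V$ and $V^*$. The group $\tG^F$ permutes the constituents of $\pi$ through the characters of $\Om_u/\Om_u^+$. So $\Om_u^+$ acts by scalars on $V$ exactly when the constituents with $m_2\neq0$ form at most one $G\ad^F$-orbit.

Recall that $s$ is \emph{quasi-isolated} if its centralizer lies in no proper Levi subgroup.

\begin{stm}{Lemma 2.5}
{\rm(i)} Theorem 2.2 holds if $X_s=\emptyset$.

{\rm(ii)} Suppose that, in the setting of 2.3, $\ts$ is good whenever $G$ is simple and $s$ is quasi-isolated. Then Theorem 2.2 holds for every group and every quasi-isolated $s$.
\end{stm}
\begin{proof}
Let $G$ be arbitrary; the case of a torus is clear. A central extension by a torus changes neither $H_s$, nor $X_s$, nor the multiplicities. So we may assume that the derived group of $G$ is simply connected, with simple factors $G_1,\dots,G_r$. Choose a regular embedding $G\subset G'$, and put $\tG=\prod_i\bigl(G'/\prod_{j\ne i}G_j\bigr)$. Then $\tG$ contains $G$, has the same derived group and has connected center, and $F$ permutes its factors. Lift $s$ to $\ts$. If $s$ is quasi-isolated, so is its image in each adjoint simple factor.

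Let $S$ be the kernel of $\tG^*\to G^*$. In the notation of 2.3 for $\tG$,
\[
\pi^{G^F}=\bigoplus_{c\in S}V_c,\qquad X_s=\coprod_{c\in S}X_c,\qquad \Om_s=\{\w\mid z_\w\in S\}.
\]
Thus (i) follows from (2.4.1) for $\tG$. If $u$ is good, then $\bigoplus_{c\in S}V_c$ and $\bigoplus_{c\in S}V_c^*$ are isomorphic $(\Om_s\cap\Om_u)$-modules, because each is a sum of modules induced from $\Om_s\cap\Om_u^+$. Let the $\eta$-eigenspace of $\Om_s\cap\Om_u$ in $\pi$ correspond to the character of $H_s^{F^2}$ induced from $\hat u\otimes\eta$. This is a Jordan decomposition with the required property.

It remains to establish (2.4.1) and goodness for $\tG$. Both are compatible with direct products, so let $F$ permute the $r$ factors transitively. If $r$ is odd, projection to one factor identifies all the data with those of that factor and the Frobenius map $F^r$.

If $r$ is even, $\tG^F$ is the diagonal of $\tG^{F^2}\simeq\Gamma\times\Gamma$. Both $V$ and $V^*$ vanish unless, after conjugating and twisting, $\ts=(s_1,s_1\iv)$. On the second factor take the complex conjugate of the Jordan decomposition of the first. Then both vanish unless $\pi$ is a twist of some $\pi_1\otimes\bar\pi_1$. For that character, $V$ and $V^*$ are both the group algebra of $\Om_{u_1}$, graded by its elements. The group $\Om_u^+$ acts on it by conjugation, hence trivially.
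\end{proof}

\section{Determination of $m_2(\rho)$ for $SL_n$ and $SU_n$}

\para{3.1.}
Let $G\subset\tG$ be as in 2.3, with $G$ simple and $F^2$ acting trivially on its Dynkin diagram. Fix an $F$-stable pinning, with Borel subgroup $B=TU$. Fix a non-trivial additive character $\psi$ of $\Fqq$ \emph{which is trivial on $\Fq$}. For a set $J$ of simple roots, define a character of $U^{F^2}$ by $\psi_J(x)=\psi(\sum_{\alpha\in J}x_\alpha)$, and let $e_J$ be its idempotent. We consider two situations.

(a) $J$ is the set of all simple roots. The $\pi$ with $e_J\pi\ne0$ are the generic characters. There is one in each series, and $e_J\pi$ is a line.

(b) $\tG=GL_n$, with the standard pinning, and either $F(g)=\bar g$ or $F(g)=Q_n\,{}^t\bar g\iv Q_n\iv$. The bar denotes the $q$-th power map on entries. The matrix $Q_m$ is the antidiagonal Hermitian matrix with entry $(-1)^i\kappa^{m-1}$ in row $i$, where $\bar\kappa=-\kappa\neq0$. A partition $\la$ of $n$ defines a standard Levi subgroup, hence a set $J$, and we write $\psi_\la$, $e_\la$.

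In case (b), the irreducible characters $\pi$ correspond to the functions $\nu$ from $\bar{\mathbf F}_q^*$ to partitions with $\nu(\xi^{q^2})=\nu(\xi)$ and $\sum|\nu(\xi)|=n$. We normalize this so that $\pi$ is generic when each $\nu(\xi)$ has at most one part. The \emph{type} of $\pi$ is the partition $\mu=\sum_\xi\nu(\xi)$, the sum being taken part by part. The space $e_\mu\pi$ is a line [Z].

In both situations, (2.4.1) and (2.4.2) show that $m_2(\pi)$ is $1$ if $\pi^\iota=\pi$ and is $0$ otherwise. We normalize the operators $A_\w$ to be the identity on the line just described.

\begin{stm}{Proposition 3.2}
In both situations, $\Om_u^+$ acts trivially on $V$.
\end{stm}

We prove this in 3.5, after two lemmas. Let $\theta=\hat z$ be trivial on $\tG^F$, and choose a linear character $a=\hat z'$ with $\theta=a/(a\circ F)$. For $\pi\simeq\pi\theta$, let $A_\pi$ be the normalized operator attached to $\theta$, and put $K_J(\pi)=\Tr(A_\pi,e_J\pi)$. Put $X=X(\tG)$, and let $a$ act on $\C[X]$ by $x\mapsto a(x)x$. Let $j$ be the anti-automorphism $g\mapsto a(g)F(g)\iv$ of $\C[\tG^{F^2}]$. Then $j^2(g)=\theta(g)g$.

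\begin{stm}{Lemma 3.3}
For $e=e_J$ we have $\Tr(a,\,e\,\C[X])=\Tr(j,\,e\,\C[\tG^{F^2}]\,j(e))$.
\end{stm}
\begin{proof}
By the Bruhat decomposition and Lang's theorem, the $U^{F^2}$-orbits on $X$ are represented by the elements $n\in N(T)\cap X$. The stabilizer of $n$ is $U_n^{nF}$, where $U_n=U\cap{}^nU$. So the left side is the sum of $a(n)$ over those $n$ for which $\psi_J$ is trivial on $U_n^{nF}$.

The non-zero elements $e\,n\,j(e)$, for $n\in N(T)^{F^2}$, form a basis of the second space, and $j(e\,n\,j(e))=a(n)\,e\,F(n)\iv j(e)$. So the right side is the sum of $a(n)$ over those $n\in N(T)\cap X$ for which $e\,n\,j(e)\ne0$. This means that $\psi_J(x\cdot{}^nF(x))=1$ for all $x\in U_n^{F^2}$.

Let $U'$ be the product of the non-simple positive root subgroups. On $U_n$, the character $\psi_J$ factors through $D=U_n/(U'\cap{}^nU')$. This is an abelian $nF$-stable quotient with connected kernel. The maps from $U_n^{nF}$ to $D^{nF}$ and from $U_n^{F^2}$ to $D^{F^2}$ are onto, and so is the norm $D^{F^2}\to D^{nF}$. Hence the two conditions on $n$ agree.
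\end{proof}

\begin{stm}{Lemma 3.4}
In situation {\rm(b)}, let $\pi\simeq\pi\theta$. Let $o$ run over the orbits on $\bar{\mathbf F}_q^*$ of the group generated by $\xi\mapsto\xi^{q^2}$ and $\xi\mapsto z\xi$. Then
\[
\sum_\la K_\la(\pi)\,m_\la(x_1,x_2,\dots)=\prod_o s_{\nu(o)}(x_1^{|o|},x_2^{|o|},\dots),
\]
where $m_\la$ and $s_\nu$ are the monomial and Schur functions. In particular $K_\la(\pi)\geq0$.
\end{stm}
\begin{proof}
We adapt Zelevinsky's method [Z]. Let $r$ be the order of $\theta$. For the irreducible $\pi\simeq\pi\theta$ of $GL_m(\Fqq)$, the functions $f_\pi(g)=\Tr(A_\pi\pi(g))$ are orthonormal. Let $R_m$ be their span. Central characters show that $R_m=0$ unless $r$ divides $m$.

Harish-Chandra induction and restriction apply to representations equipped with such an operator. The double coset representatives in the Mackey formula, and in the computation of the Whittaker vectors of an induced representation, are block permutation matrices. Only blocks of size divisible by $r$ contribute, and $\theta$ is trivial on such matrices. As in [Z], it follows that $R=\bigoplus R_m$ is a Hopf algebra whose product and coproduct are adjoint, and that $\Gamma_m=\sum_{\pi\text{ generic}}f_\pi$ has coproduct $\sum\Gamma_i\otimes\Gamma_{m-i}$. By adjunction, $K_\la(\pi)=\langle f_\pi,\Gamma_{\la_1}\Gamma_{\la_2}\cdots\rangle$.

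Separating cuspidal supports, we write $R$ as a tensor product over the orbits $o$, and $\sum\Gamma_m=\prod_o\sum_kh_k^o$. Here $h_k^o=f_\pi$ for the generic $\pi$ with $\nu=(k)$ on $o$ and $\nu$ empty elsewhere. These elements have norm $1$ and the same coproduct as the complete symmetric functions $h_k$. So $h_k\mapsto h_k^o$ embeds the ring of symmetric functions isometrically in $R$.

The product $h^o_{\nu_1}h^o_{\nu_2}\cdots$ involves the basis element labelled $\nu$ with non-zero coefficient, and otherwise only labels larger in the dominance order. By the Gram--Schmidt process, that basis element is a multiple of the image of $s_\nu$. Cauchy's identity now gives the formula up to a scalar. The scalar is $1$, because $m_\mu$ has coefficient $1$ on both sides.
\end{proof}

\para{3.5.}
We prove Proposition 3.2. By twisting $\pi$, it suffices to show that $A_\pi$ fixes the $\tG^F$-invariant vector whenever $\pi=\pi^\iota=\pi\theta$. Let $S_1$ be the set of these $\pi$, and $\zeta(\pi)$ the eigenvalue of $A_\pi$ on that vector. Let $S_2$ be the set of $\pi$ with $\pi=a\pi^\iota$; these also satisfy $\pi=\pi\theta$. In situation (a) we keep only generic $\pi$.

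On the copy of $\pi\in S_1$ in $\C[X]$, the operator $a$ is a multiple of $A_\pi$. It fixes the projection of $1\in X$, which is the invariant vector. So it equals $\zeta(\pi)\iv A_\pi$, and the left side in Lemma 3.3 is $\sum_{S_1}\zeta(\pi)\iv K_J(\pi)$.

The block $\End(\pi)$ of the group algebra is $j$-stable exactly when $\pi\in S_2$. On it we have $j(h)=P\,{}^th\,P\iv$ for some $P$. The operator $A'=P\,{}^tP\iv$ induces $j^2$, so it is a multiple of $A_\pi$, and the trace of $h\mapsto e\,j(h)\,j(e)$ on the block is $\Tr(A',e\pi)$. To see that $A'=A_\pi$, take for $e$ the idempotent defining the normalization. We must show that $j$ fixes the line $e\End(\pi)j(e)$.

In situation (a), and in (b) for $F(g)=\bar g$, we have $j(e)=e$, which suffices. In the unitary case put $n_\mu=\operatorname{diag}(Q_{\mu_1},Q_{\mu_2},\dots)Q_n\iv$. Then $n_\mu\in X$, and its determinant is $(\kappa^2)^{-\sum_{i<k}\mu_i\mu_k}$. The order $r$ of $\theta$ divides every $\mu_i$, and $a^r$ is trivial on determinants in $\Fq^*$. So $a(n_\mu)=1$, and $j$ fixes $e\,n_\mu\,j(e)$. Now $n_\mu F$ preserves the pinning of the standard Levi subgroup $L_\mu$ and carries the standard parabolic subgroup to its opposite. Hence $e\,n_\mu j(e)n_\mu\iv$ is the product of the Whittaker idempotent of $L_\mu$ and the idempotents of two opposite unipotent radicals. Each of the latter maps the image of the other in $\pi$ isomorphically onto its own [HL2]. So $e\,n_\mu\,j(e)$ is non-zero on $\pi$, as required.

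We have proved
\begin{equation*}\tag{3.5.1}
\sum_{\pi\in S_1}\zeta(\pi)\iv K_J(\pi)=\sum_{\pi\in S_2}K_J(\pi).
\end{equation*}
The characters under consideration are the $F^2$-fixed points of a set of parameters: the semisimple classes of $\tG^*$ in (a), and the functions $\nu$ without the invariance condition in (b). The group $\tZ^*$ acts on this set, and so does the map $\gamma$ induced by $x\mapsto F(x)\iv$. We have $\gamma^2=F^2$ and $z=z'\gamma(z')$. The set $S_1$ is the fixed set of $\gamma$ and $z$, and $S_2$ is the fixed set of $z'\gamma$ and $z$.

Choose $b$ in the torus $\tZ^*$ with $\gamma(b)=bz'$. Multiplication by $b$ is a bijection $S_2\to S_1$. It preserves $K_J$. In (a) this holds because $K_J=1$. In (b) we have $F^2(b)=bz$, so $b$ permutes the orbits $o$, and Lemma 3.4 applies. Thus the right side of (3.5.1) is $\sum_{S_1}K_J(\pi)$. Since $|\zeta(\pi)|=1$ and $K_J\ge0$, we get $\zeta(\pi)=1$ whenever $K_J(\pi)>0$. Each $\pi$ has $K_J(\pi)=1$ for some $J$, so the proposition follows.

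\begin{stm}{Theorem 3.6}
Let $q$ be any prime power. Let $G^F=SL_n(\Fq)$ and $\varepsilon=1$, or $G^F=SU_n(\Fq)$ and $\varepsilon=-1$, with $F$ as in 3.1. Let $\pi$ be an irreducible character of $GL_n(\Fqq)$ of type $\mu$, whose restriction to $SL_n(\Fqq)$ has $t$ constituents. Let $\rho_1$ be the constituent containing $\psi_\mu$, and $\rho_x$ its conjugate by a matrix of determinant $x\in\Fqq^*$. Put
\[
d=\gcd(t,q+\varepsilon),\qquad d'=\gcd(t,q-\varepsilon).
\]
If no twist of $\pi$ by a linear character is fixed by $\iota$, then all $m_2(\rho_x)$ vanish. Otherwise
\[
m_2(\rho_x)=\begin{cases}dd'/t&\text{if $x$ is a $d$-th power in $\Fqq^*$,}\\ 0&\text{if not.}\end{cases}
\]
\end{stm}
\begin{proof}
The first assertion is clear from 3.1. For the second, we may assume that $\pi^\iota=\pi$. Then $\pi\hat z$ is fixed by $\iota$ exactly when $c=zF(z)$ defines a self-twist of $\pi$, that is, when $c^t=1$. Since $\tZ^{*F}$ is cyclic of order $q-\varepsilon$, we get $\dim V=d'$.

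By Proposition 3.2, $V$ lies in the sum of the $\tG^F$-conjugates of $\rho_1$. The determinants of $\tG^F$ are the $(q+\varepsilon)$-th powers, and $\rho_x$ depends on $x$ modulo $t$-th powers. So these conjugates are the $t/d$ characters $\rho_x$ with $x$ a $d$-th power. They all have the same value of $m_2$, which is therefore $dd'/t$.
\end{proof}

\para{Remark 3.7.}
Let $\varepsilon=1$, and suppose that some twist of $\pi$ is fixed by $\iota$. The number $dd'/t$ is $1$ or $2$, and the undetermined sign of [SS, Theorem 5.3] occurs when it is $2$. In [SS] the additive character is $\psi'\circ\Tr$, for a character $\psi'$ of $\Fq$. Using it in place of $\psi$ replaces $\rho_1$ by $\rho_x$, where $x\in\kappa^{\sum\mu_i(\mu_i-1)/2}\Fq^*$. If $dd'=2t$, all $\mu_i$ are even, and Theorem 3.6 gives
\[
m_2(\rho_x)=1+(-1)^{n(q+1)/4}.
\]
Both signs therefore occur. (We label constituents by Whittaker vectors throughout, rather than by the inductive procedure used in [SS].)

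The two cases are separated in [SS] by the parity of $t$. This needs a correction when $q$ is odd and $t$ is divisible by the full $2$-part of $q^2-1$, for then $dd'=t$. For $n=t=8$ and $q=11$, two constituents have multiplicity $1$.

\section{Reduction to quasi-isolated elements}

In this section $G$ is any connected reductive group.

\begin{stm}{Proposition 4.1}
Suppose that $F(s)=s\iv$. Let $L$ be an $F$-stable Levi subgroup of a parabolic subgroup $P=LU$, such that the dual $F$-stable Levi subgroup $L^*$ contains $Z_{G^*}(s)$. Then $m_2(R_L^G\chi)=m_2(\chi)$ for all $\chi\in\CE(L^{F^2},s)$.
\end{stm}
\begin{proof}
Let $Q=MN$ be a parabolic subgroup with $F^2$-stable Levi subgroup $M$. Via $g\mapsto g\iv F(g)$, the quotient by $G^F$ of the Deligne--Lusztig variety $\{g\mid g\iv F^2(g)\in N\}$ is
\[
\CX_Q=\{x\in G\mid xF(x)\in N\}.
\]
An element $l\in M^{F^2}$ acts on it by $x\mapsto l\iv xF(l)$. Thus $m_2(R_L^G\chi)$ is the Euler characteristic of $H_c^*(\CX_P)\otimes_{L^{F^2}}\chi$.

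Let ${}^nF(M)=M$. Write $x\in QnF(Q)$ as $x_1mx_2$, with $x_1\in N$, $m\in Mn$ and $x_2\in F(N)$, and put $v=x_2F(x_1)$, $v'=F(x_2)$. Up to a fibration in affine spaces and a bijective morphism, this identifies $\CX_Q\cap QnF(Q)$ with
\[
\mathcal Z_{Q,n}=\{(m,v,v')\in Mn\times F(N)\times F^2(N)\mid mvF(m)v'\in N\}.
\]
Here $l$ acts by $(m,v,v')\mapsto(l\iv mF(l),\,F(l)\iv vF(l),\,l\iv v'l)$.

Take first $Q=P$ and $n=1$. The torus $Z(L)^0$ acts on $\mathcal Z_{P,1}$ by conjugating $v$ and $v'$, and commutes with $L^{F^2}$. Its fixed set is $X(L)$. So $\CX_P\cap PF(P)$ contributes $m_2(\chi)$. We show that the complement $\CX'$ contributes nothing.

Choose an $F^2$-stable maximal torus $T$ of $L$ and a character $\la$ of $T^{F^2}$, in the class of $s$, such that $\chi$ occurs in the $\la$-part of the cohomology of a Deligne--Lusztig variety $Y$ of $L$. Let $B\subset P$ be the corresponding Borel subgroup of $G$. By transitivity, $\CX_P\times_{L^{F^2}}Y\simeq\CX_B$. The part $\CX'\times_{L^{F^2}}Y$ is the union of the pieces $\CX_B\cap BnF(B)$ with ${}^nF(T)=T$ and $n\notin L$. By the K\"unneth formula, it is enough to show that $\la$ occurs in no $H_c^i(\mathcal Z_{B,n})$ with $n\notin L$.

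Define $\phi:T\to T$ by $\phi(t)=F(n\iv tn)$, and let $\mathcal T$ be the kernel of
\[
f:T\times T\to T,\qquad f(t,t')=\phi(t')F^2(t')\,\bigl(t\phi(t)\bigr)\iv .
\]
The group $\mathcal T$ acts on $\mathcal Z_{B,n}$ by
\[
(m,v,v')\mapsto(t\iv mF(t'),\ F(t')\iv vF(t'),\ t\iv v't),
\]
since this conjugates $mvF(m)v'$ by $t\iv$. The action extends that of the diagonal subgroup $T^{F^2}$, and $\mathcal T^0$ acts trivially on cohomology. So if $\la$ occurs, it factors through $\mathcal T/\mathcal T^0$.

On the diagonal, $f$ is the Lang map of $F^2$. In terms of the cocharacter lattice $Y(T)$, the map $T^{F^2}\to\mathcal T/\mathcal T^0$ is therefore the natural map from $Y(T)/(F^2-1)Y(T)$ to the $p'$-part of the cokernel of $f$, where $p$ is the characteristic. Hence $\la$, viewed as a character of $Y(T)$, satisfies $\la\circ\phi=\la\iv$. Since $F(s)=s\iv$, the same equation holds for some $n_0\in L$ in place of $n$. Then $nn_0\iv$ normalizes $T$ and fixes $\la$. As $Z_{G^*}(s)\subset L^*$, this forces $n\in L$.
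\end{proof}

\section{Invariants in the principal series}

\para{5.1.}
We return to the setting of 3.1. Let $\ts$ correspond to a character $\la$ of $T^{F^2}$, and put $I(\la)=\Ind_{B^{F^2}}^{\tG^{F^2}}\la$. Let $\Phi_\la$ be the set of roots $\alpha$ with $\la\circ\alpha^\vee=1$. Its Weyl group $W^0$ is the stabilizer of $\la$, and is also the Weyl group of $H^0$. We view $\Om$ as a subgroup of $W$ preserving $\Phi_\la^+$. Let $B_H$ be the corresponding Borel subgroup of $H^0$. Let $\phi$ be the permutation of the roots induced by $F$; it satisfies $\phi^2=1$.

\begin{stm}{Proposition 5.2}
In this setting, every $u$ in the principal series of $(H^0)^{F^2}$ is good.
\end{stm}

\para{5.3.}
We first describe $\CM(\la)=I(\la)^{\tG^F}$. It is the space of $(B^{F^2},\la)$-equivariant functions on $X$. The $B^{F^2}$-orbits on $X$ are the sets $X_w=X\cap BwB$ with $wF(w)=1$. The functions supported on $X_w$ form a space $L(w,\la)$, which is a line if ${}^wF(\ts)=\ts\iv$ and is zero otherwise.

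Let $\alpha$ be a simple root with reflection $r$, and $T_r:I(\la)\to I(r\la)$ the standard intertwining operator. Suppose that $w\phi(\alpha)>0$. Put
\[
(w',k)=\begin{cases}(rwF(r),\,0)&\text{if }w\phi(\alpha)\ne\alpha,\\ (rw,\,q)&\text{if }w\phi(\alpha)=\alpha.\end{cases}
\]
Then $X_w\cup X_{w'}$ is one orbit of the minimal parabolic subgroup of type $\alpha$. Of the $q^2+1$ points in a projective line of type $\alpha$ over this orbit, exactly $k+1$ belong to $X_w$. The operator $T_r$ sums over the other points of the line through a given point. We deduce two facts.

\medskip\noindent(5.3.1) \ If $\alpha\notin\Phi_\la$, then $T_r$ is invertible and maps each $L(x,\la)$ onto $L(rxF(r),r\la)$.

\medskip
Indeed, $T_r^2$ is a non-zero scalar. For $k=0$, it is clear that $T_r$ maps $L(w,\la)$ into $L(w',r\la)$, and the opposite direction follows. For $k=q$, the spaces $L(w,\la)$ and $L(w',r\la)$ cannot both be non-zero, for this would give $r\la=\la$. The same holds with $w$ and $w'$ interchanged.

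\medskip\noindent(5.3.2) \ If $\alpha\in\Phi_\la$, then $(T_r-q^2)(T_r+1)=0$. For generators $a_w$, $a_{w'}$ of the two lines, $T_ra_w=ka_w+ba_{w'}$ with $b\ne0$.

\medskip
Indeed, $\la$ extends to the parabolic subgroup, and $T_r+1$ is summation over the whole line.

\para{5.4.}
We prove Proposition 5.2. Let $\beta$ be a simple root of $\Phi_\la^+$. If it is not a simple root of $G$, choose a simple $\alpha$ with $\langle\beta,\alpha^\vee\rangle>0$. Then $\alpha\notin\Phi_\la$, and reflecting in $\alpha$ lowers the height of $\beta$. Continuing in this way, we find a product of operators (5.3.1) that carries $\beta$ to a simple root and preserves positivity on $\Phi_\la$. Let $T_\beta\in\End I(\la)$ be the conjugate by this product of the operator (5.3.2).

By [HL1], $T_\beta$ is a multiple of the standard operator attached to the reflection in $\beta$. The $T_\beta$ are the usual generators of $\End I(\la)$, which is the Iwahori--Hecke algebra $\CH$ of $W^0$ with parameter $q^2$. They act by $-1$ on the Whittaker line, so the generic constituent corresponds to the sign character.

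For $\w\in\Om$, the standard operator $I(\la)\to I(\la\hat z_\w)$ is a product of operators (5.3.1). Compose it with multiplication by $\hat z_\w\iv$, and scale it to fix the Whittaker line. We obtain a representation $\w\mapsto A_\w$ on $I(\la)$ with $A_\w T_\beta A_\w\iv=T_{\w\beta}$. All of this is compatible with twisting $\la$, so it suffices to compare $V_c$ and $V_c^*$ for $c=1$.

Let $\CM=\CM(\la)$, and let $\CM^*$ be the space of $B_H^{F^2}$-invariant functions on $X_c$, $c=1$. Both vanish unless some $y\in W$ satisfies ${}^yF(\ts)=\ts\iv$. Choose $y$ so that $y\phi$ preserves $\Phi_\la^+$; then $(y\phi)^2=1$. Both spaces are sums of lines indexed by the $w\in W^0y$ with $wF(w)=1$.

By (5.3.1), the rule (5.3.2) holds on $\CM$ for every $T_\beta$, with $w'$ and $k$ defined using $\beta$. The same rule holds on $\CM^*$, by 5.3 applied to $H^0$, the Frobenius map $yF$ and the trivial character.

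The sign character occurs exactly once in each of $\CM$ and $\CM^*$, by (2.4.1) and (2.4.2). Let $\ell$ be the corresponding linear form on either space. Then $b\,\ell(a_{w'})=-(k+1)\ell(a_w)$. Every $w$ is reached from $y$ by steps $w\mapsto w'$, so $\ell$ vanishes on none of the lines. Normalizing by $\ell(a_w)=1$, we get in both modules
\begin{equation*}\tag{5.4.1}
T_\beta a_w=k\,a_w-(k+1)\,a_{w'} .
\end{equation*}
The quadratic relation then determines $T_\beta a_{w'}$.

An element $\w\in\Om^+$ sends the line of $w$ to that of $\w wF(\w)\iv$ in both modules; for $\CM$ this follows from (5.3.1). It also preserves $\ell$. For $\CM$ this is Proposition 3.2 in situation (a). For $\CM^*$ it holds because $\w$ fixes the characteristic function of the orbit of $y$. Hence $\w a_w=a_{\w wF(\w)\iv}$ in both, and $\CM\simeq\CM^*$ as modules over $\CH\rtimes\Om^+$.

Finally let $E$ be the space of $B_H^{F^2}$-fixed vectors in $\hat u$, a module over $\CH\rtimes\Om_u$. The Jordan correspondent of $u$ is $\pi=\Hom_{\CH}(E,I(\la))$, by the compatibility of Jordan decomposition with Harish-Chandra series ([L1, Chapter 8], [GM, \S4.7]). It inherits operators $A_\w$ for $\w\in\Om_u$. With these operators,
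\[
V_1=\Hom_{\CH}(E,\CM)\simeq\Hom_{\CH}(E,\CM^*)=V_1^*
\]
as $\Om_u^+$-modules. This proves the proposition.

\medskip
We need one consequence of (5.4.1). The module in its proof is Kottwitz's involution module [Ko], extended to $W(B_a)$.

\begin{stm}{Lemma 5.5}
Let $K$ be adjoint of type $D_a$, $a\geq2$, with graph involution $\sigma$ and split Frobenius map $F$. Let $u$ be a $\sigma$-stable unipotent character in the principal series of $K^{F^2}$, extended to $K^{F^2}\langle\sigma\rangle$. Let $V^+(u)$ and $V^-(u)$ be the spaces of linear forms on it invariant under $K^F$ and $K^{\sigma F}$. Then $\sigma$ acts on $V^+(u)\oplus V^-(u)$ by a scalar.
\end{stm}
\begin{proof}
This space is a multiplicity space in the module (5.4.1), with basis $a_x$ indexed by the elements $x$ of $W(B_a)=W(D_a)\langle\sigma\rangle$ with $x^2=1$. The element $\sigma$ acts by conjugating the indices. The formulas are polynomial in $q$, so by Tits' deformation theorem we may put $q=1$.

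Filter by the dimension of the $(-1)$-eigenspace of $x$, and tensor with the sign character of $W(D_a)$, extended trivially to $\sigma$. We obtain the sum, over the classes of $x$, of the modules $\Ind_{Z(x)}^{W(B_a)}\delta_x$, where
\[
\delta_x(g)=(-1)^{\#\{\alpha>0\,\mid\, x\alpha=\alpha,\ g\alpha<0\}}
\]
and $\alpha$ runs over the roots of $D_a$. Suppose that $x$ has $k$ two-cycles on the coordinates. Then $\delta_x$ is $-1$ on the product of the two sign changes in each two-cycle, and is trivial on the sign changes of the other coordinates. So each constituent of the induced module is labelled by a bipartition $(\alpha',\alpha'')$ with $|\alpha''|=k\le a/2$.

If $k=a/2$, the corresponding representation of $S_k\times S_k$ is induced from the trivial character of the diagonal, so $\alpha'=\alpha''$. Hence two distinct characters $(\alpha',\alpha'')$ and $(\alpha'',\alpha')$ never both occur. The two extensions of a $\sigma$-stable character of $W(D_a)$ form such a pair.
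\end{proof}

\section{Determination of $m_2(\rho)$ in general}

\begin{stm}{Proposition 6.1}
In the setting of 2.3, suppose that $G$ is simple and $s$ is quasi-isolated. Then $\ts$ is good.
\end{stm}

The proof occupies 6.2--6.6. By (2.4.1) we may assume that $F(\ts)=\ts\iv$ and $\Om^+=\Om^F\ne1$. This excludes $G={}^3D_4$, so $F^2$ acts trivially on the Dynkin diagram of $G$. Choose an $F$-stable Borel subgroup $B_H$ of $H^0$ and an $F$-stable maximal torus in it.

\para{6.2.}
Let $G$ be of type $A$. By Theorem 3.6 and 2.4, $\Om_u^+$ acts by scalars on $V$. We show that it does so on $V^*$.

The group $(H^0)^{F^2}$ is, up to its center, a product of general linear groups indexed by the set $I$ of $F^2$-orbits of eigenspaces of $s$. So $u$ is in the principal series. The Hecke algebra is $\bigotimes_{i\in I}\CH_i$, and $\Om^{F^2}$ permutes the factors without diagram automorphisms. Choose $\hat u$ so that $\Om_u$ acts on its space $E=\bigotimes E_i$ of $B_H^{F^2}$-fixed vectors by permuting the tensor factors.

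The space $V_y^*$ is the multiplicity space of $E$ in a module with basis the twisted involutions, and $\Om^+$ permutes this basis. That module is a tensor product over the orbits of $yF$ on $I$, which have one or two elements. Each orbit contributes a multiplicity space of dimension at most $1$. It is enough to show that an element of $\Om_u^+$ stabilizing an orbit acts trivially on the corresponding space.

This is clear if it fixes the members of the orbit. If it interchanges two members, the tensor factor is the bimodule $\CH_i$. The element acts on it by $T_w\mapsto T_{w\iv}$ in the split case, and by $T_w\mapsto T_{w_0w\iv w_0}$ in the unitary case. On $\End(E_i)$, the first map is the adjoint for a symmetric form $(e,e')$, and the second is the adjoint for the symmetric form $(e,T_{w_0}e')$. So in both cases the action on the multiplicity space is trivial.

\para{6.3.}
Let $G$ be of another type. By Bonnaf\'e's classification [B1], the order of $s$ divides $4$ or $6$, and one of the following holds.

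(i) $G=Spin_{2n+1}$ and $|\Om|=2$. The group $H^0$ has type $C_a\times C_a\times A_{b-1}$, with $a>0$ and $2a+b=n$, and $\Om$ interchanges the factors $C_a$.

(ii) $G=Spin_{2n}$ and $|\Om|=4$. A lift of $s$ to $SO_{2n}$ has eigenvalues $\pm1$, each with multiplicity $2a>0$, and $\pm\sqrt{-1}$, each with multiplicity $b$. So $H^0$ has type $D_a\times D_a\times A_{b-1}$. One element $v\in\Om$ acts by $\sigma$ on both factors $D_a$ and trivially on $A_{b-1}$. The two elements outside $\langle v\rangle$ interchange the factors $D_a$.

(iii) $G$ has type $E_6$ and $|\Om|=3$. The group $H^0$ has type $A_2^3$, $A_1^4$ or $D_4$, and in the last case $\Om$ acts by triality.

(iv) $|\Om|=2$, we are not in case (i), and no two factors of $H^0$ outside type $A$ are isomorphic.

In (i) and (ii), call $y\in\Om$ \emph{swapping} if $yF$ interchanges the two factors $C_a$ or $D_a$. In (iv) no $y$ is swapping. For $y\in\Om$, put $s_y={}^gs$, where $g\iv F(g)$ represents $y$. Then $F(s_y)=s_y\iv$, and $F$ acts on the centralizer of $s_y$ as $yF$ acts on $H$.

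Let $\gamma$ be the automorphism of the root system of $G^*$ induced by $F$ on our torus. It preserves the positive roots of $H^0$. It sends $s$ to $s^{\pm1}$, because $q\equiv\pm1$ modulo the order of $s$. Let $N$ be the group of automorphisms fixing $s$ and these positive roots, and let $w_s$ be the longest element for $H^0$. Then $\gamma\in N\cup(-w_s)N$, and $-w_s$ centralizes $N$ and has square $1$.

In (i) and (iv), $N$ has exponent $2$. Indeed $N=\Om$, except when $H^0$ has type $D_a\times D_{a'}$ (up to triality), and then $N$ is generated by the graph involutions of the two factors. In (ii), a non-swapping $y\gamma$ acts on each of the three blocks of coordinates with order at most $2$. So, outside case (iii), $(y\gamma)^2=1$ for every non-swapping $y$.

Assume that we are not in case (iii), and that $V_y^*\ne0$ for a non-swapping $y$. Then $\gamma^2=(y\gamma)^2=1$, so we are in the setting of 5.1. By (2.4.2), $u$ is in the principal series, so it is good by Proposition 5.2.

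For swapping $y$ we have $\dim V_y\le1$. In case (i) only one $y$ is swapping, so that case is finished. We are left with case (iii), and with case (ii) when $V$ is the sum of two lines $V_y$, $V_{yv}$ with $y$ swapping.

\para{6.4.}
Consider case (iii). Here $F$ acts trivially on $\Om$, so $V$ has a single homogeneous component. Its dimension is at most $1$ unless $H^0$ has type $D_4$. Assume that it has.

The geometric series of $s$ consists of the three rational series of the $s_y$, whose centralizers have type $D_4$ or ${}^3D_4$. By (2.4.2), each has one family of four $\Om$-stable characters, with $\dim V=2,0,0,0$, and $\dim V=1$ for all other characters. So the sum of $(\dim V)^2$ over the $G\ad^{F^2}$-orbits in the geometric series equals the number of these orbits.

Unipotent characters of $D_4$ and ${}^3D_4$ are determined by their multiplicities in Deligne--Lusztig characters. Hence every orbit is $\iota$-stable. Having $1$ or $3$ elements, it contains a character fixed by $\iota$. Corollary 1.3 now gives $\sum m_2(\rho)^2\ge\sum(\dim V)^2$. Therefore each $V$ lies in a single constituent, and $\Om_u$ acts on it by scalars.

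On the dual side, $\gamma$ lies in $\Om\times\langle-w_s\rangle$. If $\gamma^2=1$, we conclude by (2.4.2) and Proposition 5.2. Otherwise $F^2$ acts on $H^0$ by triality. Then $\Om$ centralizes the $F^2$-fixed part of the Weyl group of $H^0$. So it acts trivially on the Hecke algebra and fixes each $B_H^{F^2}$-orbit on $X_s$. Hence it acts by scalars on $V^*$ for all $u$ in the principal series, and by (2.4.2) this suffices.

\para{6.5.}
Consider the remaining part of case (ii). The two lines are both non-zero exactly when $u=u_1\otimes u_1\otimes u_2$, where $u_1$ is a $\sigma$-stable unipotent character of the factor $D_a$ and $u_2$ is any unipotent character of the factor $A_{b-1}$. Then $\Om_u=\Om$. If $\Om^+\ne\Om$, an element outside $\Om^+$ interchanges the two lines and commutes with $\Om^+$. So $\Om^+$ acts by scalars on $V$ and on $V^*$, and $u$ is good.

Suppose that $\Om^+=\Om$. Then $F$ inverts the center $Z$ of $G$, and 1.4 applies. Two elements $s_y$ and $s_{y'}$ are rationally conjugate exactly when $y^2=y'^2$. For each $y\in\Om$, we write $V_y$ for the corresponding summand of $V$ in the series of $s_y$. These summands account for all $G^F$-invariants in the geometric series.

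The group $\widehat G$ acts on $V_y$ by a character $\eta_y$ of $Z$, which does not depend on $u$. Let $\theta_\w$ be the character of $Z$ defined by $\hat z_\w$. If $y^2=y'^2$, then $\eta_y/\eta_{y'}=\theta_{y/y'}$, because an $F$-fixed $z_\w$ defines the same character of $Z$ through $F$ as through $F^2$. If $y^2\ne y'^2$, the two rational series have different central characters [B2, \S11], so $\eta_y^2\ne\eta_{y'}^2$. Thus $y\mapsto\eta_y$ is a bijection, and it takes the pairs $\{y,yv\}$ to the cosets of $\langle\theta_v\rangle$.

Fix $\w\in\Om$ outside $\langle v\rangle$, and put
\[
S_y=\sum_u\Tr(A_\w,V_y)\,\overline{\Tr(A_\w,V_{yv})},
\]
the sum being over the $\Om$-stable $u$. No other $u$ is $\w$-stable with both $V_y$ and $V_{yv}$ non-zero. Hence $S_y$ equals $4\langle M^{\eta_y}_{\theta,s},M^{\eta_{yv}}_{\theta,s}\rangle$, with $\theta=\theta_\w^{\pm1}$ independent of $y$. Multiplication by $\theta$ interchanges the two cosets of $\langle\theta_v\rangle$. By Lemma 1.5, for swapping $y$ we have $S_y=S_{y'}$ for some non-swapping $y'$.

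By 6.3 and Proposition 5.2, we may compute $S_{y'}$ on the dual side. For $u=u_1\otimes u_1\otimes u_2$, the spaces $V^*_{y'}$ and $V^*_{y'v}$ are, in some order,
\[
V^+(u_1)\otimes V^+(u_1)\otimes\Lambda\quad\text{and}\quad V^-(u_1)\otimes V^-(u_1)\otimes\Lambda .
\]
The line $\Lambda$ comes from $u_2$ and is the same in both. The element $\w$ interchanges the first two factors, and $\w^2$ acts on the first by $1$ or by $\sigma$. By (2.4.2) and Lemma 5.5, the term of $u$ is $g^2$ if $u_1$ is special in a $\sigma$-stable family with $g^2$ members. All other terms vanish. (For $a=1$ there is one such family, with $g=1$.) So
\[
S_{y'}=P(b)\sum g^2,
\]
where $P(b)$ is the number of partitions of $b$ and the sum is over the $\sigma$-stable families of $D_a$.

Now $\sum g^2$ is the number of $\sigma$-stable unipotent characters of $D_a$, and also the number of unipotent characters of ${}^2D_a$ [L1, Chapter 4]. So $S_{y'}$ is exactly the number of non-zero terms of $S_y$. Each of these has absolute value $1$, so each equals $1$. Thus $A_\w$ is a scalar on $V_y\oplus V_{yv}$. The elements $\w$ generate $\Om$, so $\Om$ acts on $V$ by scalars.

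\para{6.6.}
We show that $\Om$ also acts by scalars on $V_y^*\oplus V_{yv}^*$. We may pass to the adjoint quotient of $H^0$, on which $\Om$ acts by pinned automorphisms. The factor $A_{b-1}$ contributes the same line to both spaces, so we omit it. We may then assume that $a\ge2$.

Write the remaining group as $K\times K$, with $yF(g_1,g_2)=(F_2g_2,F_1g_1)$ for pinned Frobenius maps $F_1,F_2$. Put $K_1=K^{F_2F_1}$. Let $\hat u_1$ be an extension of $u_1$ to $K_1\langle\sigma\rangle$. It is real, since every element of an orthogonal group in odd characteristic is a product of two involutions [W]. It is $F_1$-stable, since $u_1$ extends to $K_1\langle\sigma,F_1\rangle$ by [M]. So $\hat u_1\circ F_1$ is the dual of $\hat u_1$.

Put $\sigma_1=(\sigma,1)$. Extend $u_1\otimes u_1$ to $(K_1\times K_1)\langle\Om,\sigma_1\rangle$ by tensor induction from $\hat u_1$. The duality just noted says that $v=(\sigma,\sigma)$ acts trivially on the line $V_y^*$. The element $\sigma_1$ conjugates $yF$ to $yvF$, so it maps $V_y^*$ to $V_{yv}^*$. It also conjugates each $\w\notin\langle v\rangle$ to $\w v$. Hence the eigenvalue of $\w$ on $V_{yv}^*$ is that of $\w v$ on $V_y^*$, which is that of $\w$ on $V_y^*$. This completes the proof of Proposition 6.1.

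\para{6.7.}
We can now prove Theorem 2.2. By Lemma 2.5 (i), we may assume that $F(s)=s\iv$. The smallest Levi subgroup $L^*$ containing $Z_{G^*}(s)$ is $F$-stable, and $s$ is quasi-isolated in it. Let $L$ be a dual $F$-stable Levi subgroup of $G$. The theorem holds for $L$, by Proposition 6.1 and Lemma 2.5 (ii).

Up to a sign, $R_L^G$ is a bijection $\CE(L^{F^2},s)\to\CE(G^{F^2},s)$, compatible with Deligne--Lusztig characters and with diagonal automorphisms [B2, \S11]. It preserves $m_2$, by Proposition 4.1 and the non-negativity of $m_2$ on characters.

The group $H_s$ for $L$ is the quotient of the group $H_s$ for $G$ by a central torus $S$. By Lang's theorem, $X(H_s/S)=X(H_s)/S^{F^2}$. Unipotent characters are trivial on $S^{F^2}$. So the right side of the formula is the same for $L$ and for $G$, and the theorem follows.

\para{Remark 6.8.}
The proof makes the right side of Theorem 2.2 computable. For a quasi-isolated element of a simple factor, either $\Om_u^+$ acts by scalars on spaces whose dimensions are given by [L5], or the action is read off from the module (5.4.1).

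The result need not agree with the formula by square roots, in the form tested in [SS, Remark 5.4]. Let $G=Spin_7$ be split, with $q$ odd. Let $s\in PSp_6$ be the image of an element with eigenvalues $\pm\sqrt{-1}$, chosen so that
\[
H_s=(GL_3/\{\pm1\})\rtimes\langle\sigma\rangle,\qquad \sigma(g)={}^tg\iv,
\]
with $F$ acting in the standard way. Let $u$ be the unipotent representation on the functions on $\mathbf P^2(\Fqq)$ modulo constants. Its family has one member, and $\Om_s$ has order $2$ and acts trivially on the two square roots of $1$. So that formula predicts the multiplicities $2$ and $0$ for the two characters of $G^{F^2}$ over $u$.

The two orbits of $X_s$ correspond to $GL_3(\Fq)$ and $U_3(\Fq)$. Their invariant vectors in $u$ are the characteristic functions $f_1$ of $\mathbf P^2(\Fq)$ and $f_2$ of the Hermitian curve. In one extension of $u$, the element $\sigma$ acts by $q\iv R$, where $Rf(x)=\sum_{x\cdot x'=0}f(x')$. A line meets $\mathbf P^2(\Fq)$ in $q+1$ points if it is rational, and in one point otherwise. It meets the Hermitian curve in one point if it is tangent, and in $q+1$ points otherwise. Hence
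\[
Rf_1=1+qf_1,\qquad Rf_2=q+1-qf_2 .
\]
So $\sigma$ has opposite signs on the two invariant vectors, and each extension of $u$ occurs once in $\C[X_s]$. By Theorem 2.2, both characters of $Spin_7(\Fqq)$ have $m_2=1$. No choice of labelling reconciles this with the values $2$ and $0$.

\end{document}
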